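\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbf A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\opn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\pfstep}[1]{\medskip\noindent{\bf #1.}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Energy dispersed Maxwell-Klein-Gordon waves]{Energy dispersed Maxwell-Klein-Gordon waves without induction on energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh and Tataru proved that a Coulomb solution of the energy critical Maxwell-Klein-Gordon system with small energy dispersion obeys a space-time bound depending only on its energy $E$. We give a short proof. Induction on energy is replaced by a linear Gronwall inequality in the frequency variable. The large data parametrix is replaced by a Hilbert space argument which reduces a large free magnetic potential to a small one. The proof gives the explicit bound $\exp(C(1+E)^C)$.
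\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The massless Maxwell-Klein-Gordon system (MKG) couples a real $1$-form $A$ to a complex field $\phi$ on $\R^{1+4}$, with metric $\mathrm{diag}(-1,1,1,1,1)$. Write $\mathbf D_\alpha=\partial_\alpha+iA_\alpha$ and $\cJ_\alpha=-\Im(\phi\overline{\mathbf D_\alpha\phi})$, and let $\cP$ be the Leray projection. In the global Coulomb gauge $\partial^jA_j=0$ the equations are
\begin{equation}\label{mkg}
\begin{gathered}
\Box A_x=\cP\cJ_x,\qquad \Delta A_0=\cJ_0,\qquad \Delta\partial_tA_0=\partial^j\cJ_j,\\
\Box\phi+2iA^\alpha\partial_\alpha\phi=i(\partial_tA_0)\phi+A^\alpha A_\alpha\phi .
\end{gathered}
\end{equation}
They conserve the scale invariant energy
\[
\int_{\R^4}\frac14\sum_{\alpha,\beta}|\partial_\alpha A_\beta-\partial_\beta A_\alpha|^2+\frac12\sum_\alpha|\mathbf D_\alpha\phi|^2\,dx .
\]

The bilinear null structure of \eqref{mkg} was found by Klainerman-Machedon \cite{KM}, and a further trilinear cancellation by Machedon-Sterbenz \cite{MS}. Global regularity for small critical data is due to Rodnianski-Tao \cite{RT} in six or more space dimensions, and to Krieger-Sterbenz-Tataru \cite{KST} in four. Large data were treated by Oh-Tataru \cite{OT1,OT2,OT3} and, independently, by Krieger-L\"uhrmann \cite{KL}.

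As in \cite{OT1}, a solution is \emph{admissible} if, on compact time intervals, $(A,\phi)$ and its time derivative are limits of those of classical solutions in $C_t(\dot H^1\times L^2)$. Such solutions conserve energy. From the local theory we need only the following qualitative fact. The spaces $S$ and $S^1$ are described in Section~\ref{s:spaces}.

\begin{theorem}[\cite{OT1}]\label{t:local}
Let $(A,\phi)$ be an admissible Coulomb solution. Near each time, $(A_x,\phi)$ agrees with a function $u$ on $\R^{1+4}$ such that $\nabla u\in S$ and $\Box u\in L^2\dot H^{-1/2}$.
\end{theorem}

Energy dispersion, a notion due to Sterbenz-Tataru \cite{ST}, is measured by
\[
\nrm{\phi}_{ED[I]}=\sup_k2^{-k}\nrm{(P_k\phi,2^{-k}P_k\partial_t\phi)}_{L^\infty(I\times\R^4)} .
\]
We prove the main theorem of \cite{OT2}, with explicit functions of the energy.

\begin{theorem}[Energy dispersed regularity theorem]\label{t:main}
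There is an absolute constant $C$ such that the following holds with $F(E)=\exp(C(1+E)^C)$ and $\epsilon(E)=F(E)^{-1}$. Let $(A,\phi)$ be an admissible Coulomb solution on an open interval $(t_1,t_2)$, bounded or not, with energy at most $E$ and $\nrm{\phi}_{ED[(t_1,t_2)]}\le\epsilon(E)$. Then
\[
\nrm{(A_x,\phi)}_{S^1[(t_1,t_2)]}\le F(E).
\]
\end{theorem}

The obstacle is the low-high interaction $A^\alpha_{<k}\partial_\alpha\phi_k$, which energy dispersion does not make small. In \cite{OT2} the free part of $A$ is handled by reworking the parametrix of \cite{RT,KST} for large potentials. The nonlinear part is handled by an induction on energy, which compares the solution with a second one having truncated data. We use neither device.

For the free part we prove a decomposition, Proposition~\ref{p:free}. The time axis splits into boundedly many intervals, on each of which a large free wave is the sum of a free wave of \emph{small energy} and a perturbative one. The linear estimate of \cite{KST} then applies as it stands.

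For the nonlinear part we observe that, up to small errors, the potential acting on $\phi_k$ is generated by the lower frequencies of $\phi$. Let $y_k$ be the squared $L^2L^\infty$ Strichartz norm of those frequencies. After cutting time into $O_E(1+y_k)$ intervals, $\phi_k$ is controlled on each of them by its own energy $e_k^2$. Energy dispersion makes the dyadic energies almost conserved. Hence
\[
y_{k+1}-y_k\lesssim_E(1+y_k)e_k^2,\qquad \sum_ke_k^2\lesssim_E1,
\]
and Gronwall's inequality finishes the proof.

\begin{remark}
Apart from standard harmonic analysis and Theorem~\ref{t:local}, we import only the function spaces and the small data estimates of \cite{KST}. These are also inputs of \cite{OT2}. No result of \cite{OT2} or \cite{KL} is assumed.

Several ideas are borrowed. The frequency gap, the use of an $L^{9/5}L^2$ norm, and the splitting of an interaction into a small low modulation part and a Strichartz part come from \cite{OT2}, following \cite{ST}. Lemma~\ref{l:cut}(1) and Propositions~\ref{p:bi} and \ref{p:tri} are variants of estimates in \cite{OT2}, as are \eqref{ed1} and \eqref{ed2}. We prove them directly, using the angular decompositions of \cite{KST}. Krieger and L\"uhrmann \cite{KL} also subdivide time to treat a large free potential, but they construct a parametrix on each piece. They also build up solutions from the low frequencies, as in \cite{KS}. Frequency localized almost conservation laws are familiar from \cite{CKSTT}, and the counting in Section~\ref{s:free} is a quantitative relative of the orthogonality of profiles in \cite{BG}.
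\end{remark}

\subsection{Notation and conventions}
Implicit constants are absolute. So are the large constant $C$ and the small exponent $\sigma>0$, which may change from line to line. We write $\nabla$ for the space-time gradient and $\chi_J$ for the characteristic function of a time interval $J$.

Let $u_k=P_ku$ be the spatial Littlewood-Paley pieces of $u$. A function has \emph{frequency $2^k$} if its Fourier support lies in $|\xi|\approx2^k$. The multiplier $Q_{\le j}$ localizes smoothly to modulations $||\tau|-|\xi||\lesssim2^j$. We put $Q_j=Q_{\le j}-Q_{\le j-1}$ and $Q_{>j}=1-Q_{\le j}$. At a fixed frequency these operators are bounded on $L^pL^2$.

\subsection{Structure of the paper}
Section~\ref{s:spaces} describes the function spaces. Section~\ref{s:dec} states the estimates quoted from \cite{KST} and three further propositions. Assuming those, Sections~\ref{s:ed} and \ref{s:ind} prove Theorem~\ref{t:main}. The three propositions are proved in Sections~\ref{s:bi}, \ref{s:multi} and \ref{s:free}.

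\section{Space-time function spaces}\label{s:spaces}

\subsection{The $S^1$ and $N$ spaces}
We use the dyadic spaces of \cite[Section 3]{KST}. Let $\nrm{u}_{X^{0,b}_r}$ be the $\ell^r_j$ norm of $2^{bj}\nrm{Q_ju}_{L^2L^2}$. At frequency $2^k$,
\[
N_k=L^1L^2+X_1^{0,-1/2},\qquad X_1^{0,1/2}\subset S_k\subset N_k^*=L^\infty L^2\cap X_\infty^{0,1/2},
\]
where
\begin{equation}\label{Sk}
\nrm{u}_{S_k}^2=\nrm{u}_{S^{str}_k}^2+\nrm{u}_{X_\infty^{0,1/2}}^2+\sup_{l<0}\sum_\omega\nrm{P_l^\omega Q_{<k+2l}u}_{S_k^\omega(l)}^2 .
\end{equation}
The norm $S^{str}_k$ is the supremum of $2^{(1/p+4/q-2)k}\nrm{u}_{L^pL^q}$ over $p,q\ge2$ with $\frac1p+\frac3{2q}\le\frac34$. The multipliers $P_l^\omega$ localize to sectors of angle $2^l$. The sector norm $S_k^\omega(l)$ is assembled, by suprema and square sums over boxes in $\xi$, from three kinds of norms:
\begin{itemize}
\item norms $L^pL^q$, among them $L^\infty L^2$;
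\item atomic norms of the parts $Q^\pm u$ with $\pm\tau>0$, built from mixed Lebesgue norms in null frames;
\item $2^{-k}$ times the $L^2$ norms of tangential derivatives on null hyperplanes.
\end{itemize}
Only Lemma~\ref{l:cut} looks inside the sector norm.

The norms $S$ and $N$ are the $\ell^2$ sums of the dyadic norms, and
\[
\nrm{u}_{S^1}=\nrm{\nabla u}_S+\nrm{\Box u}_H,\qquad \nrm{f}_H^2=\sum_k\max_{p\in\{2,9/5\}}2^{2(1/p-1)k}\nrm{f_k}_{L^pL^2}^2 .
\]
This is the $S^1$ norm of \cite{OT2}. At a fixed frequency it dominates that of \cite{KST}. H\"older's inequality gives $L^1L^2\cap L^2\dot H^{-1/2}\subset H$. The basic linear estimate of \cite{KST} is
\begin{equation}\label{lin}
\nrm{\nabla u}_S\lesssim\nrm{\nabla u(t_0)}_{L^2}+\nrm{\Box u}_N .
\end{equation}

\subsection{Interval localization}
The norm $S^1[J]$ is the infimum of the $S^1$ norms of all extensions. For every other norm we set $\nrm{u}_{X[J]}=\nrm{\chi_Ju}_X$, with any derivatives taken before the cutoff.

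\begin{lemma}\label{l:cut}
Let $J$ be an interval.
\begin{enumerate}
\item Multiplication by $\chi_J$ is bounded on $S_k$, $N_k^*$ and $N_k$, uniformly in $J$ and $k$.
\item If compact intervals $J_n$ increase to $J$, then $\nrm{f}_{N[J]}\lesssim\sup_n\nrm{f}_{N[J_n]}+\nrm{f}_{L^2\dot H^{-1/2}[J]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Rescale to $k=0$ and fix $j$. Let $u^\flat=Q_{\le j-10}u$, and let $\chi^\flat$ be $\chi_J$ smoothly truncated to time frequencies $\lesssim2^{j-10}$. Since $\nrm{\chi_J-\chi^\flat}_{L^2}\lesssim2^{-j/2}$,
\begin{equation}\label{flat}
\nrm{u-u^\flat}_{L^2L^2}+\nrm{\chi_Ju-\chi^\flat u^\flat}_{L^2L^2}\lesssim2^{-j/2}\nrm{u}_{N_0^*}.
\end{equation}
As $Q_j(\chi^\flat u^\flat)=0$, this proves the claim for $N_0^*$. The claim for $N_0$ follows by duality and the density of $L^1L^2$.

For $S_0$ it remains to bound the square root $[\,\cdot\,]_j$ of the sum in \eqref{Sk}, with $j=2l<0$. The embedding $X_1^{0,1/2}\subset S_0$ gives $[g]_j\lesssim2^{j/2}\nrm{g}_{L^2L^2}$. By \eqref{flat} it is therefore enough to show $[\chi^\flat u^\flat]_j\lesssim[u^\flat]_j$. Both functions are fixed by $Q_{<j}$, and on $u^\flat$ multiplication by $\chi^\flat$ commutes with $Q^\pm$ and with spatial multipliers. A bounded factor is harmless in mixed Lebesgue norms. The only new term arises when a tangential derivative falls on $\chi^\flat$. For a piece $v$ of $u^\flat$, Bernstein's inequality in one variable bounds that term by $\nrm{\partial_t\chi^\flat}_{L^2}\nrm{v}_{L^\infty L^2}\lesssim\nrm{v}_{L^\infty L^2}$.

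(2) By Fatou's lemma it suffices to treat frequency $1$, with $\liminf$ in place of $\sup$. Write $\chi_{J_n}f=g_n+h_n$ with nearly optimal $g_n\in L^1L^2$ and $h_n\in X_1^{0,-1/2}$. Taking weak limits gives $\chi_Jf=g+h$, where $g$ is a finite $L^2$-valued measure in time and $h\in X_1^{0,-1/2}$. Then $Q_{\le-5}g\in L^1L^2$ and $Q_{\le-5}h\in X_1^{0,-1/2}$. Finally $Q_{>-5}$ maps $L^2L^2$ to $X_1^{0,-1/2}$.
\end{proof}

Extend $u$ outside $J$ by free waves. Then the lemma and \eqref{lin} give
\begin{equation}\label{S1J}
\nrm{u}_{S^1[J]}\approx\nrm{\nabla u}_{S[J]}+\nrm{\Box u}_{H[J]},
\end{equation}
and show that \eqref{lin} holds on $J$. The right side of \eqref{S1J} is subadditive in $J$.

\subsection{Energy dispersion and divisibility}
For $u$ of frequency $2^k$ we have $\nrm{u}_{ED}\approx2^{-2k}\nrm{\nabla u}_{L^\infty L^\infty}$. Define also
\[
\nrm{u}_D=2^{-3k/2}\nrm{\nabla u}_{L^2L^\infty},\qquad \nrm{u}_W=2^{-7k/4}\nrm{\nabla u}_{L^4L^\infty}.
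\]
All three norms are controlled by $S^1$. The quantity $\nrm{u}_{D[J]}^2$ is additive in $J$. The norm $W$ detects both kinds of smallness, because
\begin{equation}\label{W}
\nrm{u}_W^2\lesssim\nrm{u}_{ED}\nrm{u}_D .
\end{equation}

\section{The decomposition of the nonlinearity}\label{s:dec}

Let $\cN$ be any of the null forms $\cN_{ij}(u,v)=\partial_iu\,\partial_jv-\partial_ju\,\partial_iv$. For divergence free $a$,
\begin{equation}\label{nullid}
a^j\partial_jv=\cN_{ij}(\Delta^{-1}\partial^ia^j,v),\qquad \cP_j(u\nabla_xv)=\Delta^{-1}\partial^i\cN_{ij}(u,v).
\end{equation}
The current is $\cJ_\alpha=\cJ_\alpha(\phi,\phi)+A_\alpha|\phi|^2$, where $\cJ_\alpha(u,v)=-\frac12\Im(u\partial_\alpha\bar v+v\partial_\alpha\bar u)$. Let $\Box_{t_0}^{-1}$ solve the wave equation with zero data at time $t_0$. The two parts of the current generate the potentials
\[
\A^{(2)}(u,v)=\big(\Delta^{-1}\cJ_0(u,v),\ \Box_{t_0}^{-1}\cP\cJ_x(u,v)\big),\qquad
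\A^{(3)}=\big(\Delta^{-1}(A_0|\phi|^2),\ \Box_{t_0}^{-1}\cP(A_x|\phi|^2)\big).
\]
Let $\cE$ be the Hilbert space of real divergence free solutions $B=(B_1,\dots,B_4)$ of $\Box B=0$, with norm $\nrm{\nabla B(0)}_{L^2}$. We set $B_0=0$.

We measure a potential by its action on higher frequencies:
\[
\opn{a}_{J,l}=\sup\big\{\nrm{a^\alpha\partial_\alpha\psi}_{N[J']}:\ J'\subset J\text{ compact},\ \psi\text{ of frequency }2^l,\ \nrm{\psi}_{S^1}\le1\big\}.
\]
Fix a large absolute integer $m_0$. If $a$ has frequency $2^k$, put $\opn{a}_J=\sup_{l\ge k+m_0}\opn{a}_{J,l}$. Clearly
\begin{equation}\label{triv}
\opn{a}_J\lesssim\nrm{a}_{L^1L^\infty[J]} .
\end{equation}

\subsection{Estimates from the small data theory}

\begin{theorem}[\cite{KST}]\label{t:kst}
There are absolute constants $\epsilon_*,\delta\in(0,1)$ with the following properties.
\begin{enumerate}
\item If $\nrm{B}_\cE\le\epsilon_*$, the finite energy solutions of $\Box u+2i\sum_kB^j_{<k-C}\partial_ju_k=f$ satisfy
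\[
\nrm{\nabla u}_S\lesssim\nrm{\nabla u(t_0)}_{L^2}+\nrm{f}_N+\sum_k\nrm{f_k}_{L^2\dot H^{-1/2}} .
\]
\item The null forms satisfy
\begin{equation}\label{kst2}
\nrm{P_k\cN(u_{k_1},v_{k_2})}_N\lesssim2^k2^{-\delta(|k-k_1|+|k-k_2|)}\nrm{u_{k_1}}_{S^1}\nrm{v_{k_2}}_{S^1}.
\end{equation}
\item If $l\ge k+m_0$ and $k_*=\max(k_1,k_2)$, then
\begin{equation}\label{kst3}
\opn{P_k\A^{(2)}(u_{k_1},v_{k_2})}_{\R,l}\lesssim2^{-\delta(|k_1-k_2|+|k-\min(k_*,l)|)}\nrm{u_{k_1}}_{S^1}\nrm{v_{k_2}}_{S^1}.
\end{equation}
\end{enumerate}
\end{theorem}

Part (1) is the linear estimate for the paradifferential operator in \cite[Sections 4 and 6]{KST}. Part (2) is estimate (131) there. Part (3) is the trilinear estimate of that paper in dyadic form, as given by \cite[Theorems 12.1 and 12.2]{KST}. In the notation used there, (131), (132) and (139) cover the part $I-\mathcal H^*$. The bounds (136)--(138) cover the part $\mathcal H^*\mathcal H$ when $k<\min(k_1,k_2)-C$. The rest is covered by (133)--(135), (140), (141) and \eqref{triv}.

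By extension and Lemma~\ref{l:cut}, parts (2) and (3) hold on intervals. We use part (1) in the following form. If $u$ has frequency $2^k$, $m\ge m_0$ and $\nrm{B}_\cE\le\epsilon_*$, then on any interval $J$,
\begin{equation}\label{kst1}
\nrm{u}_{S^1[J]}\lesssim\nrm{\nabla u}_{L^\infty L^2[J]}+\nrm{\Box u}_{H[J]}+\nrm{f}_{N[J]},\qquad f=\Box u+2iB^j_{<k-m}\partial_ju .
\end{equation}
To see this, solve the equation in (1) with potential $B_{<k-m}$, source $\chi_Jf$, and the data of $u$ at some $t_0\in J$. The solution equals $u$ on $J$. Since $\nrm{B_{<k-m}}_{L^2L^\infty}\lesssim2^{k/2}$, the first two terms on the right of \eqref{kst1} control $\nrm{f}_{L^2\dot H^{-1/2}[J]}$. Now apply \eqref{S1J}.

\subsection{Three sources of smallness}

\begin{proposition}\label{p:bi}
On any compact interval,
\[
\nrm{P_k\cN(u_{k_1},v_{k_2})}_N\lesssim2^k2^{-\sigma(|k-k_1|+|k-k_2|)}\nrm{u_{k_1}}_{S^1}\nrm{v_{k_2}}_{S^1}^{1-\sigma}\nrm{v_{k_2}}_W^\sigma .
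\]
\end{proposition}

\begin{proposition}\label{p:tri}
Let $t_0$ be an endpoint of a compact interval $J$, and let $m\ge m_0$. Then
\begin{align}
\opn{P_{<l-m}\A^{(2)}(\phi,\phi)}_{J,l}&\lesssim\Big(\sum_{k<l}\nrm{\phi_k}_{S^1[J]}^2\Big)^{1-\sigma}\Big(\sum_{k<l}\nrm{\phi_k}_{D[J]}^2\Big)^{\sigma}+2^{-\delta m}\nrm{\phi}_{S^1[J]}^2,\label{tri2}\\
\opn{P_{<l-m}\A^{(3)}}_{J,l}&\lesssim\sum_k\nrm{P_k(A|\phi|^2)}_{L^1L^2[J]} .\label{tri3}
\end{align}
\end{proposition}

\begin{proposition}\label{p:free}
Let $0<\eta\le1\le K$ and $\nrm{B}_\cE\le K$. Then $\R$ can be partitioned into $O((K/\eta)^C)$ intervals $J$, for each of which there are $B',B''\in\cE$ with
\[
B=B'+B'',\qquad \nrm{B'}_\cE+\sum_k\opn{B''_k}_J\le\eta .
\]
\end{proposition}

\section{MKG waves with small energy dispersion}\label{s:ed}

In this section all norms are taken on a compact interval $I$. We consider an admissible Coulomb solution of energy at most $E$ such that
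\begin{equation}\label{hyp}
\nrm{\nabla(A_x,\phi)}_{S[I]}\le F,\qquad \nrm{\phi}_{ED[I]}\le\epsilon,\qquad 1\le E\le F .
\end{equation}
We write $\kappa$ for quantities of the form $F^C\epsilon^\sigma$, and assume that $\epsilon$ is so small that $\kappa\le1$. For a frequency gap $m\ge m_0$, set
\[
R_k=\Box\phi_k+2iA^\alpha_{<k-m}\partial_\alpha\phi_k .
\]

\begin{proposition}\label{p:ed}
Under these assumptions,
\begin{gather}
\nrm{\nabla A_0}_{L^2\dot H^{1/2}}+\nrm{\Box(A_x,\phi)}_H+\sum_k\nrm{P_k(A|\phi|^2)}_{L^1L^2}\lesssim\kappa,\label{ed1}\\
\nrm{\Box A_x}_N\lesssim\kappa,\qquad \Big(\sum_k\nrm{R_k}_N^2\Big)^{1/2}\lesssim2^m\kappa,\label{ed2}\\
\sum_k\nrm{\nabla\phi_k}_{L^\infty L^2}^2\lesssim E^2+2^{-\delta m}F^3+2^m\kappa .\label{ed3}
\end{gather}
\end{proposition}

The point of \eqref{ed3} is that the supremum in time is inside the sum.

\begin{proof}
In the Coulomb gauge, the curl of $A_x$ controls $\nabla_xA_x$, and $\partial_tA_x$ is orthogonal to $\nabla_xA_0$. Together with the diamagnetic and Sobolev inequalities, this gives $\nrm{(A,\phi)}_{L^\infty L^4}\lesssim E^{1/2}$ and
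\begin{equation}\label{energy}
\nrm{(\nabla A_x,\nabla_xA_0,\nabla\phi)}_{L^\infty L^2}\lesssim E .
\end{equation}
The refined Sobolev inequality $\nrm{f}_{L^4}^2\lesssim\nrm{f}_{\dot H^1}\sup_k2^{-k}\nrm{f_k}_{L^\infty}$ of \cite{GMO} gives $\nrm{\phi}_{L^\infty L^4}\lesssim\kappa$. The Littlewood-Paley inequality gives $\nrm{(A_x,\phi)}_{L^2L^8}\lesssim F$.

\pfstep{Step 1: Strichartz bounds}
Call $(p,q)$ \emph{interior} if $2<p\le6$ and $\frac1p+\frac3{2q}<\frac34$. Only finitely many such pairs will occur. Say that $U$ is \emph{controlled} if, for these pairs, the sequence $2^{(1/p+4/q-1)k}\nrm{U_k}_{L^pL^q}$ is $O(F^C)$ in $\ell^p$. Both $A_x$ and $\phi$ are controlled. For $\phi_k$ and $2^{-k}\nabla\phi_k$ the sequence is $O(F)$ in $\ell^2$, and it is $O(\kappa)$ in $\ell^\infty$ by interpolation with the $ED$ norm. So it is $O(\kappa)$ in $\ell^3$.

We claim that for controlled $U$ and $V$,
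\begin{equation}\label{prod}
\nrm{U\nabla\phi}_H+\sum_k\nrm{P_k(UV\phi)}_{L^1L^2}\lesssim\kappa .
\end{equation}
Since $\ell^6\cdot\ell^3\subset\ell^2$ and $\ell^3\cdot\ell^3\cdot\ell^3\subset\ell^1$, it suffices that each dyadic piece gain a positive power of the ratio of its lowest frequency to its highest. Let $p\in\{2,9/5\}$.
\begin{itemize}
\item For $U\nabla\phi$ with separated input frequencies, put the higher one in $L^6L^{8/3}$ and the lower one in $L^rL^8$, where $\frac1r=\frac1p-\frac16$. The power is at least $\frac12-\frac1r\ge\frac19$.
\item For $U\nabla\phi$ with comparable input frequencies, put both in $L^{2p}L^q$ with $\frac1q$ just below $\frac12-\frac1{3p}$, and apply Bernstein's inequality to the output. The power is close to $1-\frac5{3p}>0$.
\item For $UV\phi$, put all inputs in $L^3L^4$ and apply Bernstein's inequality at the lowest of the four frequencies. The power is at least $\frac13$.
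\end{itemize}
This proves \eqref{prod}. Since $L^{8/5}\subset\dot H^{-1/2}$, we also have
\[
\nrm{UV\phi}_{L^2\dot H^{-1/2}}\lesssim\kappa\nrm{U}_{L^\infty L^4}\nrm{V}_{L^2L^8}.
\]
It follows that $\nrm{\nabla A_0}_{L^2\dot H^{1/2}}\lesssim\nrm{\cJ}_{L^2\dot H^{-1/2}}\lesssim\kappa$. By interpolation with \eqref{energy} and Bernstein's inequality, $A_0$ is controlled too. Moreover $A_0$ is $O(\kappa)$ in $L^2L^8$, and $\partial_tA_0$ is $O(\kappa)$ in $L^2L^{8/3}$. Therefore
\begin{equation}\label{easy}
\nrm{(A|\phi|^2,\ A^\alpha A_\alpha\phi,\ \phi\,\partial_tA_0)}_{L^1L^2\cap L^2\dot H^{-1/2}}\lesssim\kappa .
\end{equation}
Now \eqref{ed1} follows from \eqref{mkg}, \eqref{prod} and \eqref{easy}. In particular $\nrm{(A_x,\phi)}_{S^1}\lesssim F$.

\pfstep{Step 2: Null form bounds}
By \eqref{W}, $\sup_k\nrm{\phi_k}_W\lesssim\kappa$. So Proposition~\ref{p:bi}, \eqref{nullid} and \eqref{easy} give the bound for $\Box A_x$. Next, there is a sequence $c$ with $\nrm{c}_{\ell^2}\lesssim\kappa$ such that
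\begin{equation}\label{dy}
\nrm{P_k(A^\alpha_{k_1}\partial_\alpha\phi_{k_2})}_N\lesssim2^{(k-k_1)_+}2^{-\sigma(|k-k_1|+|k-k_2|)}c_{k_1}.
\end{equation}
For the spatial components this is again Proposition~\ref{p:bi}. For $\alpha=0$ we estimate in $L^1L^2$, using \eqref{ed1} and $\partial_t\phi_{k_2}\in L^2L^6$. If $k_1\le k+5$, we put $P_{k_1}A_0$ in $L^2L^3$. Otherwise we put it in $L^2L^2$ and apply Bernstein's inequality to the output.

By \eqref{mkg},
\[
R_k=P_k(i\phi\,\partial_tA_0+A^\alpha A_\alpha\phi)-2iP_k(A^\alpha_{\ge k-m}\partial_\alpha\phi)-2i[P_k,A^\alpha_{<k-m}]\partial_\alpha\phi .
\]
The first two terms are bounded by \eqref{easy} and \eqref{dy}. In the third, only frequencies of $\phi$ near $2^k$ contribute. If $K_k$ is the kernel of $P_k$, then
\[
[P_k,a]g(x)=-\int_0^1\!\!\int K_k(y)\,y\cdot\nabla_xa(x-sy)\,g(x-y)\,dy\,ds .
\]
The proof of \eqref{dy} applies equally to translates of $2^{-k_1}\nabla_xA_{k_1}$ and $\phi_{k_2}$. So the commutator gains a factor $2^{k_1-k}$, which cancels the first factor in \eqref{dy}. Summation gives \eqref{ed2}.

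\pfstep{Step 3: The dyadic energies}
The operator $T=iA^j_{<k-m}\partial_j$ is symmetric on $L^2(\R^4)$, because $A_x$ is real and divergence free. Pair the definition of $R_k$ with $\partial_t\phi_k$ and take real parts. The term containing $A_0$ drops out, leaving
\[
\frac{d}{dt}\Big(\frac12\nrm{\nabla\phi_k}_{L^2}^2-\langle T\phi_k,\phi_k\rangle\Big)=-\langle i\partial_tA^j_{<k-m}\partial_j\phi_k,\phi_k\rangle-\Re\langle R_k,\partial_t\phi_k\rangle .
\]
Let $s_k=\nrm{\phi_k}_{S^1}$. Bernstein's inequality gives $|\langle T\phi_k,\phi_k\rangle|\lesssim2^{-m}Fs_k^2$. Integrate over any subinterval of $I$, using Lemma~\ref{l:cut}. The last term contributes $O(s_k\nrm{R_k}_N)$. Since $\partial_tA_x$ is divergence free, \eqref{nullid} and \eqref{kst2} bound the contribution of the other term by
\[
\sum_{k'<k-m+2}\nrm{\partial_tA_x}_{S}\,\nrm{P_{k'}\cP(\bar\phi_k\nabla_x\phi_k)}_N\lesssim2^{-\delta m}Fs_k^2 .
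\]
Thus for a fixed $t_*\in I$,
\[
\nrm{\nabla\phi_k}_{L^\infty L^2}^2\lesssim\nrm{\nabla\phi_k(t_*)}_{L^2}^2+2^{-\delta m}Fs_k^2+s_k\nrm{R_k}_N .
\]
Summing in $k$ and using \eqref{energy} and \eqref{ed2} gives \eqref{ed3}.
\end{proof}

\section{Induction on frequency}\label{s:ind}

We may assume $E\ge1$. The main step is a bound which does not depend on $F$.

\begin{proposition}\label{p:boot}
If \eqref{hyp} holds with $\epsilon\le(2F)^{-C}$, then
\[
\nrm{\nabla(A_x,\phi)}_{S[I]}\le F_0:=\exp(CE^C).
\]
\end{proposition}

\begin{proof}
Let $\eta_0$ be a small absolute constant. Choose $m\approx\log(2F)$ so that $m\ge m_0$ and $2^{-\delta m}F^3\le\eta_0$. By the assumption on $\epsilon$ we may also take $2^m\kappa\le\eta_0$. Proposition~\ref{p:ed} then gives
\begin{equation}\label{ek}
\sum_ke_k^2\lesssim E^2,\qquad e_k:=\nrm{\nabla\phi_k}_{L^\infty L^2[I]}+\nrm{\Box\phi_k}_{H[I]}+\nrm{R_k}_{N[I]} .
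\end{equation}
Fix $t_*\in I$, and let $A^{free}\in\cE$ have the same data as $A_x$ at $t_*$. By \eqref{lin} and \eqref{ed2},
\begin{equation}\label{Anl}
\nrm{\nabla(A_x-A^{free})}_{S[I]}\lesssim\eta_0 .
\end{equation}
This bounds $A_x$, so only $\phi$ remains. Apply Proposition~\ref{p:free} to $A^{free}$ with parameter $\eta_0$. We obtain $M\lesssim E^C$ intervals, which we call \emph{basic}.

\pfstep{Step 1: A local bound}
We claim that the following holds with $\eta=(CE)^{-C}$. If a compact interval $J\subset I$ lies in a basic interval, and $l\in\mathbb Z\cup\{\infty\}$, then
\begin{equation}\label{claim}
\sum_{k<l}\nrm{\phi_k}_{D[J]}^2\le\eta\quad\Longrightarrow\quad \nrm{\phi_k}_{S^1[J]}\lesssim e_k\ \text{ for all }k\le l .
\end{equation}

Let $A^{free}=B'+B''$ be the decomposition for that basic interval. Let $t_0$ be an endpoint of $J$, and let $G\in\cE$ have the data of $A_x-A^{free}$ at $t_0$. On $J$ we have $A=B+b$, where
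\[
B=B'+G,\qquad b=B''+\A^{(2)}(\phi,\phi)+\A^{(3)} .
\]
By \eqref{Anl}, $\nrm{B}_\cE\le C\eta_0\le\epsilon_*$. Also
\begin{equation}\label{fk}
f_k:=\Box\phi_k+2iB^j_{<k-m}\partial_j\phi_k=R_k-2ib^\alpha_{<k-m}\partial_\alpha\phi_k .
\end{equation}
Write $s_k=\nrm{\phi_k}_{S^1[J]}$, so that $\sum s_k^2\lesssim F^2$. By \eqref{kst1}, there is an absolute $C_0$ with
\[
s_k\le C_0\big(e_k+\opn{b_{<k-m}}_{J,k}\,s_k\big).
\]
For $k\le l$, Proposition~\ref{p:tri} and \eqref{ed1} give
\[
\opn{b_{<k-m}}_{J,k}\lesssim\eta_0+\eta^\sigma\Big(\sum_{k'<k}s_{k'}^2\Big)^{1-\sigma}.
\]
In view of \eqref{ek}, we can choose $\eta_0$ and $\eta$ so that this norm is at most $(2C_0)^{-1}$ whenever
\begin{equation}\label{ih}
\sum_{k'<k}s_{k'}^2\le1+4C_0^2\sum_{k'}e_{k'}^2 .
\end{equation}
So \eqref{ih} implies $s_k\le2C_0e_k$. Now \eqref{ih} holds for all sufficiently negative $k$, because $s\in\ell^2$. It also holds for any $k$ such that $s_{k'}\le2C_0e_{k'}$ for all $k'<k$. Induction on $k$ proves \eqref{claim}. It also shows that $\nrm{f_k}_{N[J]}\lesssim e_k$ for $k\le l$.

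\pfstep{Step 2: The Gronwall inequality}
Let $y_l=\sum_{k<l}\nrm{\phi_k}_{D[I]}^2$, which tends to $0$ as $l\to-\infty$. This quantity is an integral over $I$. Hence $I$ splits into at most $n_l=M+y_l/\eta$ intervals to which \eqref{claim} applies. Adding the bounds for $\nrm{\phi_l}_{D[J]}^2$ over these intervals gives $y_{l+1}-y_l\lesssim n_le_l^2$, that is,
\[
n_{l+1}\le(1+C\eta^{-1}e_l^2)\,n_l .
\]
By \eqref{ek}, $n_\infty\le M\exp(C\eta^{-1}E^2)$. Finally, split $I$ into at most $n_\infty$ intervals on which \eqref{claim} applies with $l=\infty$. This gives $\nrm{\nabla\phi}_{S[I]}\lesssim En_\infty$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $F=2F_0$ and $\epsilon=(2F)^{-C}$, and write $u=(A_x,\phi)$. Let $I\subset(t_1,t_2)$ be compact. By Theorem~\ref{t:local} and Lemma~\ref{l:cut}, $\nabla u\in S[I]$ and $\Box u\in L^2\dot H^{-1/2}[I]$. For $J\subset I$ and any $n$, \eqref{lin} and \eqref{energy} give
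\[
\nrm{\nabla u}_{S[J]}\lesssim E+(2^n|J|)^{1/2}\nrm{\Box u}_{L^2\dot H^{-1/2}[I]}+\nrm{\nabla u_{>n}}_{S[I]} .
\]
So there is $h>0$ such that $\nrm{\nabla u}_{S[J]}\le F_0$ whenever $|J|\le h$. If this bound holds on some interval, then the bound $2F_0$ holds after lengthening the interval by $h$, and Proposition~\ref{p:boot} restores $F_0$. After finitely many steps, $\nrm{\nabla u}_{S[I]}\le F_0$. By \eqref{ed1} and \eqref{S1J}, this proves the theorem on compact subintervals.

To reach the whole of $(t_1,t_2)$, note that the bounds for $\nrm{\Box u}_H$, $\sum\nrm{\nabla\phi_k}_{L^\infty L^2}^2$ and $\sum\nrm{\phi_k}_D^2$ extend to it by monotone convergence. Keeping $t_*$ fixed, split $(t_1,t_2)$ as in Step 2 into $\exp(CE^C)$ intervals $J$, each with an endpoint $t_0\in(t_1,t_2)$. The wave $B$ in \eqref{fk} depends only on $t_0$ and on the basic interval. So Step 1 gives $\sum_k\nrm{f_k}_{N[J']}^2\lesssim E^2$, with the same $f_k$, for every compact $J'\subset J$ with endpoint $t_0$. The proof of Lemma~\ref{l:cut}(2) extends this bound to $J$, and \eqref{kst1} gives $\nrm{\phi}_{S^1[J]}\lesssim E$. In the same way \eqref{ed2} and \eqref{lin} bound $A_x$. Summing over $J$ completes the proof.
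\end{proof}

\section{Bilinear null form estimates}\label{s:bi}

Unless stated otherwise, functions in this section and the next have frequencies between $2^{-d}$ and $2^d$. We write $X\lessapprox Y$ for $X\lesssim2^{Cd}Y$. We take $j\le-d-10$ and $L\ge d+10$.

\subsection{Kernel bounds}
Let $\Pi^\omega_j$ be a smooth partition of unity in $\xi/|\xi|$, subordinate to finitely overlapping pairs of caps of radius $2^{j/2}$ about $\pm\omega$. Set
\[
M_jf(t)=\sup_\omega\nrm{\Pi_j^\omega f(t)}_{L^\infty},\qquad \rho_j(t)=2^j(1+2^j|t|)^{-2}.
\]
Away from the cone, $\Box^{-1}$ denotes division by the symbol. The symbols of $\Pi_j^\omega Q_{\le j}$ and $2^j\Pi_j^\omega Q_j\Box^{-1}$ are sums of bump functions on boxes of size $2^j\times1\times(2^{j/2})^3$, up to factors $2^{Cd}$. Hence for $2\le r\le\infty$,
\begin{equation}\label{ker}
M_jQ_{\le j}f+2^jM_jQ_j\Box^{-1}f\lessapprox2^{3j/(2r)}\,\rho_j*\nrm{f(\cdot)}_{L^r_x}.
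\end{equation}
The same holds with $Q_{\le j-1}$ in place of $Q_{\le j}$, or with $\partial_t$ inserted on the left. In particular,
\begin{equation}\label{M}
\nrm{M_jQ_{\le j}f}_{L^2_t}\lessapprox2^{j/4}\nrm{f}_{L^2L^6}.
\end{equation}

At our frequencies, the symbols of $Q_{\le-L}$, $Q_{>-L}\Box^{-1}$ and $\partial_tQ_{>-L}\Box^{-1}$ are $O(2^{CL})$ in $H^{10}(\R^5)$. So their kernels are $O(2^{CL})$ in $L^pL^1$ for $1\le p\le2$. For compact $J$ we have
\begin{equation}\label{jump}
\Box(\chi_Ju)=\chi_J\Box u+\sum_{s\in\partial J}\pm\big(\delta_s\otimes\partial_tu(s)+\delta_s'\otimes u(s)\big).
\end{equation}
Thus for $1\le p\le2$,
\begin{equation}\label{high}
\nrm{Q_{>-L}(\chi_Ju)}_{L^pL^q}\lesssim2^{CL}\big(\nrm{\Box u}_{L^pL^q[J]}+\nrm{\nabla u}_{L^\infty L^q[J]}\big).
\end{equation}

\subsection{Low modulations}
Write $\Lambda(f_0,f_1,f_2)=\iint\cN(f_0,f_1)f_2\,dx\,dt$.

\begin{lemma}\label{l:core}
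Let $f_0,f_1,f_2$ have modulation $\lesssim2^j$. For any ordering $(a,b,c)$ of $(0,1,2)$,
\[
|\Lambda(f_0,f_1,f_2)|\lessapprox2^{j/2}\int M_jf_a(t)\,\nrm{f_b(t)}_{L^2}\nrm{f_c(t)}_{L^2}\,dt .
\]
If instead $f_0$ has frequency $1$ and $f_1,f_2$ have frequency $2^l\gg1$, the same bound holds for $a=0$ with constant $C2^l$.
\end{lemma}

\begin{proof}
Consider three space-time frequencies which sum to zero. Let $\xi,\xi'$ be the two shorter spatial parts. The modulation bounds force
\[
\min(|\xi|,|\xi'|)\,\angle(\xi,\xi')^2\approx|\xi|+|\xi'|-|\xi+\xi'|\lesssim2^j .
\]
So after inserting the $\Pi_j^\omega$, only triples of sectors within angle $\lessapprox2^{j/2}$ of one line contribute. Each term of $\cN$ contains a derivative perpendicular to that line. On such a sector, this derivative is $2^{j/2}$ times the frequency times convolution with an integrable kernel. Now apply H\"older's inequality at fixed time, and sum over the sectors by Cauchy-Schwarz and orthogonality in $L^2$.
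\end{proof}

We apply the lemma to the telescoping sum for $\Lambda_j=\Lambda(Q_{\le j}f_0,Q_{\le j}f_1,Q_{\le j}f_2)$:
\begin{equation}\label{tel}
\Lambda_{-L}=\sum_{j\le-L}(\Lambda_j-\Lambda_{j-1}).
\end{equation}
Each difference is a sum of three terms, in which one function carries $Q_j$ and the others carry $Q_{\le j}$ or $Q_{\le j-1}$. In our applications the three functions lie in $L^2L^6$, $L^2L^2$ and $L^\infty L^2$, in some order. Hence $\Lambda_j\to0$ as $j\to-\infty$, which justifies \eqref{tel}.

\begin{proof}[Proof of Proposition~\ref{p:bi}]
Rescale to $k=0$ and let $d=|k_1|+|k_2|+2$. Normalize both $S^1[J]$ norms to $1$, and put $\mu=\nrm{v_{k_2}}_{W[J]}\lesssim1$. Let $u=\chi_Ju_{k_1}$ and $v=\chi_Jv_{k_2}$. It suffices to prove
\begin{equation}\label{bal}
\nrm{P_0\cN(u,v)}_N\lessapprox\mu^\sigma ,
\end{equation}
since a weighted geometric mean with \eqref{kst2} then removes the loss $2^{Cd}$. So let $w$ have frequency $1$ and $\nrm{w}_{N_0^*}=1$, and consider $\Lambda(u,v,w)$. By Lemma~\ref{l:cut}, the $S$ norms of $u$ and $v$ are $\lessapprox1$.

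In each term of \eqref{tel}, put the function carrying $Q_j$ in $L^2L^2$. At least one of the other two comes from $u$ or $v$, and we apply \eqref{M} to it. The last function goes in $L^\infty L^2$. The term is $\lessapprox2^{j/2}2^{-j/2}2^{j/4}$, so $|\Lambda_{-L}|\lessapprox2^{-L/4}$.

Abbreviate $Q_>=Q_{>-L}$ and $Q_\le=Q_{\le-L}$. Three terms remain:
\begin{align*}
|\Lambda(u,v,Q_>w)|&\lessapprox2^{L/2}\nrm{u}_{L^4L^4}\nrm{v}_{L^4L^4},\\
|\Lambda(u,Q_>v,Q_\le w)|&\lessapprox\nrm{u}_{L^2L^{11}}\nrm{Q_>v}_{L^{9/5}L^2}^{9/11}\nrm{Q_>v}_{L^4L^\infty}^{2/11},\\
|\Lambda(Q_>u,Q_\le v,Q_\le w)|&\lessapprox\nrm{Q_>u}_{L^{9/5}L^2}\nrm{Q_\le v}_{L^{9/4}L^\infty}.
\end{align*}
The $L^{9/5}L^2$ norms are $O(2^{CL})$ by \eqref{high}. Interpolating $L^4L^\infty$ with the Strichartz norms $L^4L^3$ and $L^2L^\infty$ gives $\nrm{v}_{L^4L^4}\lessapprox\mu^{1/4}$ and $\nrm{v}_{L^{9/4}L^\infty}\lessapprox\mu^{2/9}$. Altogether,
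\[
|\Lambda(u,v,w)|\lessapprox2^{-L/4}+2^{CL}\mu^{2/11}.
\]
Optimizing in $L\ge d+10$ gives \eqref{bal}.
\end{proof}

\section{Multilinear null form estimates}\label{s:multi}

\begin{lemma}\label{l:lh}
Let $a$ be a spatial divergence free potential of frequency $1$. For $L\ge C$,
\[
\opn{a}_\R\lesssim2^{-L/4}\Big(\nrm{a}_{L^2L^6}+\sup_{j\le-L}2^{j/4}\nrm{M_jQ_ja}_{L^1_t}\Big)+2^{L/2}\nrm{a}_{L^2L^\infty}+\nrm{Q_{>-L}a}_{L^1L^\infty}.
\]
\end{lemma}

\begin{proof}
By duality we must bound $\iint(a\cdot\nabla_x\psi)\,w$. Here $\nabla_x\psi$ and $w$ have frequency $2^l\gg1$ and are bounded in $N_l^*$, and $w$ has compact support in time.

If $Q_{>-L}$ falls on $\psi$ or $w$, put that factor in $L^2L^2$ and $a$ in $L^2L^\infty$. If it falls only on $a$, put that factor in $L^1L^\infty$. This accounts for the last two terms. For the rest use \eqref{nullid}, \eqref{tel} and the second part of Lemma~\ref{l:core}. When $Q_j$ falls on $\psi$ or $w$, \eqref{M} gives the bound $2^{j/4}\nrm{a}_{L^2L^6}$. When it falls on $a$, the bound is $2^{j/2}\nrm{M_jQ_ja}_{L^1_t}$. Sum over $j\le-L$.
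\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:tri}]
By time reversal, assume that $t_0$ is the left endpoint of $J$. On $J$, the function $\Box_{t_0}^{-1}f$ agrees with the forward solution $a$ of $\Box a=\chi_Jf$.

\pfstep{Step 1: The cubic potential}
Let $f$ be divergence free, with frequency $1$ and $\nrm{f}_{L^1L^2[J]}=1$. By \eqref{ker} with $r=2$, $\nrm{M_jQ_ja}_{L^1_t}\lesssim2^{-j/4}$. The other norms in Lemma~\ref{l:lh}, with $L=C$, are bounded by \eqref{lin} and the kernel bound for $Q_{>-L}\Box^{-1}$. Thus $\opn{a}_\R\lesssim1$. For the temporal component use \eqref{triv} and Bernstein's inequality. Rescaling and summing gives \eqref{tri3}.

\pfstep{Step 2: A dyadic bound for the quadratic potential}
Let $d$, $u$, $v$ be as in the proof of Proposition~\ref{p:bi}, but now set $\mu=\nrm{v_{k_2}}_{D[J]}$. We claim that
\begin{equation}\label{tribal}
\opn{P_0\A^{(2)}(u_{k_1},v_{k_2})}_J\lessapprox\mu^\sigma .
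\end{equation}
The current is $\lessapprox\mu$ in $L^1L^\infty[J]$. By \eqref{triv}, this settles the temporal component. For the spatial component $a$ it gives $\nrm{Q_{>-L}a}_{L^1L^\infty}\lesssim2^{CL}\mu$. By \eqref{lin}, \eqref{bal} and \eqref{W}, we also have $\nrm{a}_{L^2L^6\cap L^2L^\infty}\lessapprox\mu^\sigma$. So \eqref{tribal} follows from Lemma~\ref{l:lh}, on optimizing in $L$, once we show that
\begin{equation}\label{Z}
\nrm{M_jQ_j\Box^{-1}P_0\cN(u,v)}_{L^1_t}\lessapprox2^{-j/4}.
\end{equation}

Write $u^i=Q_{\le i}u$, and split $\cN(u,v)=\cN(u^j,v^j)+g$. Consider the first part. As in Lemma~\ref{l:core}, an output sector only sees input sectors within angle $\lessapprox2^{j/2}$, and on these the null form gains $2^{j/2}$. By \eqref{ker} with $r=\infty$ and by \eqref{M}, its contribution to \eqref{Z} is
\[
\lessapprox2^{-j}2^{j/2}\nrm{M_ju^j}_{L^2_t}\nrm{M_jv^j}_{L^2_t}\lessapprox1 .
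\]
For the second part put $n=-d-10$, so that
\[
g=\sum_{j<i\le n}\big(\cN(Q_iu,v^i)+\cN(u^{i-1},Q_iv)\big)+\cN(Q_{>n}u,v)+\cN(u^n,Q_{>n}v).
\]
Pair this with $Q_jP_0w$, where $\nrm{w}_{L^\infty L^2}=1$. By Lemma~\ref{l:core} and \eqref{M} at level $i$, the $i$-th term is $\lessapprox2^{i/2}2^{-i/2}2^{i/4}$. The last two terms are $\lessapprox1$, using $L^2L^2\cdot L^2L^\infty\subset L^1L^2$. Thus $\nrm{Q_jP_0g}_{L^1L^2}\lessapprox1$, and likewise for a slightly enlarged $Q_j$. Now \eqref{ker} with $r=2$ gives \eqref{Z}.

\pfstep{Step 3: Summation}
Let $s_k=\nrm{\phi_k}_{S^1[J]}$. We sum $\opn{P_k\A^{(2)}(\phi_{k_1},\phi_{k_2})}_{J,l}$ over $k<l-m$ and all $k_1,k_2$. If $\max(k_1,k_2)\ge l$, then \eqref{kst3} bounds the summand by
\[
2^{-\delta|k_1-k_2|}2^{-\delta(l-k)}s_{k_1}s_{k_2}.
\]
These terms add up to the second term of \eqref{tri2}. If $k_1,k_2<l$, a weighted geometric mean of \eqref{kst3} and \eqref{tribal} bounds the summand by
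\[
2^{-\sigma(|k-k_1|+|k-k_2|)}s_{k_1}s_{k_2}^{1-2\sigma}\nrm{\phi_{k_2}}_{D[J]}^{2\sigma}.
\]
By the Young and H\"older inequalities, these add up to the first term of \eqref{tri2}.
\end{proof}

\section{Divisibility of free waves}\label{s:free}

Here we prove Proposition~\ref{p:free}. For an interval $J$, define a seminorm on $\cE$ by
\[
\nu_J(V)=\inf\Big\{\nrm{V'}_\cE+\sum_k\opn{V''_k}_J:\ V=V'+V''\Big\}.
\]
Call $J$ \emph{good} if $\nu_J(B)<\eta$, and \emph{bad} otherwise. We must partition $\R$ into few good intervals. We do so by attaching almost orthogonal vectors in $\cE$ to disjoint bad intervals.

\pfstep{Step 1: A single frequency}
For $V\in\cE$ of frequency $2^k$, put $\nrm{V}_{X[J]}=\nrm{V}_{D[J]}+\nrm{V}_{ED[J]}\lesssim\nrm{V}_\cE$. We claim that
\begin{equation}\label{one}
\opn{V}_J\lesssim\min\big(2^k|J|\,\nrm{V}_\cE,\ \nrm{V}_\cE^{1-\sigma}\nrm{V}_{X[J]}^\sigma\big).
\end{equation}
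The first bound follows from \eqref{triv}. For the second, take $k=0$ and $\nrm{V}_\cE=1$. Apply Lemma~\ref{l:lh} to $a=\chi_{J'}V$, where $J'\subset J$ is compact. By \eqref{jump} and \eqref{ker} with $r=2$, we have $\nrm{M_jQ_ja}_{L^1_t}\lesssim2^{-j/4}$. By \eqref{high}, $\nrm{Q_{>-L}a}_{L^1L^\infty}\lesssim2^{CL}\nrm{V}_{ED[J]}$. Hence $\opn{V}_J\lesssim2^{-L/4}+2^{CL}\nrm{V}_{X[J]}$, and we optimize in $L$.

\pfstep{Step 2: Almost orthogonality}
For each bad interval $J$, the Hahn-Banach theorem gives $w_J\in\cE$ such that
\[
\langle w_J,B\rangle\ge\eta,\qquad |\langle w_J,V\rangle|\le\nu_J(V)\quad\text{for all }V\in\cE .
\]
Thus $\nrm{w_J}_\cE\le1$. Also $|\langle w_J,V\rangle|$ is bounded by the right side of \eqref{one} when $V$ has frequency $2^k$. We claim that bounded bad intervals $J,J'$ at distance $r>0$ satisfy
\begin{equation}\label{orth}
|\langle w_J,w_{J'}\rangle|\lesssim\Big(\frac{\min(|J|,|J'|)}{r}\Big)^\sigma .
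\end{equation}

We first estimate $P_0w_J$ on $J'$. Let $g$ be supported in $J'\times\R^4$, with norm $1$ in $L^2L^1$ or in $L^1L^1$. The functional $V\mapsto\iint g\cdot\nabla P_0V$ is represented by a wave $G\in\cE$ of frequency $1$, with $\nrm{G}_\cE\lesssim1$. Moreover $\nabla G$ is the space-time convolution of $g$ with a frequency localized wave kernel. By the dispersive estimate, this kernel is $O((1+|t|)^{-3/2})$. Young's inequality in time gives $\nrm{G}_{X[J]}\lesssim r^{-1/2}$. By \eqref{one}, $|\langle w_J,G\rangle|\lesssim r^{-\sigma}$. Taking the supremum over $g$, we get $\nrm{P_0w_J}_{X[J']}\lesssim r^{-\sigma}$.

A second use of \eqref{one} gives $|\langle w_{J'},P_0w_J\rangle|\lesssim r^{-\sigma}$, with a smaller $\sigma$. Rescaling, and using also the first bound in \eqref{one} on the shorter interval, we find
\[
|\langle w_{J'},P_kw_J\rangle|\lesssim\min\big(2^k\min(|J|,|J'|),\ (2^kr)^{-\sigma}\big).
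\]
Summation in $k$ proves \eqref{orth}.

\pfstep{Step 3: Counting}
Let $J_1,\dots,J_n$ be bounded bad intervals with disjoint interiors. For each $i$, only $O(n^{1/2})$ of them can be both at least as long as $J_i$ and within distance $n^{1/2}|J_i|$ of it. So for all but $O(n^{3/2})$ pairs, the ratio in \eqref{orth} is at most $n^{-1/2}$. It follows that
\[
n^2\eta^2\le\Big\langle\sum_iw_{J_i},B\Big\rangle^2\le K^2\sum_{i,i'}|\langle w_{J_i},w_{J_{i'}}\rangle|\lesssim K^2\big(n^{3/2}+n^{2-\sigma/2}\big).
\]
Hence $n\lesssim(K/\eta)^C$.

\pfstep{Step 4: The partition}
Up to an error of norm less than $\eta/2$ in $\cE$, the wave $B$ has finitely many dyadic pieces. So by the first bound in \eqref{one}, there is $h>0$ such that every interval of length at most $h$ is good. By the second bound, $[T,\infty)$ and $(-\infty,-T]$ are good for some large $T\in h\mathbb Z$. Indeed, the $D$ norm of each piece on these half-lines tends to zero by dominated convergence, and its $ED$ norm does so by density and the dispersive estimate.

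Start at $s=-T$, and let $s'>s$ be the first point of $h\mathbb Z\cap[-T,T]$ for which $[s,s']$ is bad. Then $[s,s'-h]$ and $[s'-h,s']$ are good. Continue from $s'$. By Step 3, after $O((K/\eta)^C)$ steps there is no such $s'$, and the remaining interval $[s,T]$ is good. This proves Proposition~\ref{p:free}. \qed

\end{document}
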